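# A short proof of the presentation theorem for continuum Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Appel, Sala and Schiffmann attached a Lie algebra $\mathfrak g_X$ to a one-dimensional space $X$ and presented it by quadratic Serre relations. We give a short proof of their theorem that invokes neither their theory of semigroup Lie algebras nor the Gabber–Kac theorem. The proof also determines exactly which quadratic Serre relations hold. This corrects the original list at branch points of $X$.

## 1. Introduction

**Previous work.** The main theorem of Appel, Sala and Schiffmann [ASS, Theorem 6.19] presents $\mathfrak g_X$ by generators and relations. It underlies the quantization of $\mathfrak g_X$ in [AS]. The only proof I know is the original one, which has four stages:

1. Serre relations in a semigroup Lie algebra are reduced to four functional equations (§4 and Appendix C).
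2. These equations are derived from the axioms of "good Cartan semigroups" and "admissible triples" (§5 and Appendices A and D).
3. The axioms are checked case by case for intervals (§6 and Appendix E).
4. Completeness of the relations is deduced from the theorem of Gabber–Kac [GK] and Borcherds [B].

**What is new.** We regard each interval as a rooted tree and take the iterated bracket of Chevalley generators along that tree. Three short bracket computations and one inequality for weights then replace stages 1–3. We also prove the required case of the Gabber–Kac–Borcherds theorem directly, without an invariant form on the algebra or a Casimir operator. The only outside facts used are the triangular decomposition for the Chevalley relations and the theory of finite-dimensional $\mathfrak{sl}_2$-modules.

The statement in [ASS] needs a correction, because it already fails for a Y-shaped space (§2.2). Theorem 1 gives a correct presentation for every vertex space. It specializes to the original statement for every $X$ for which that statement is true (§6). The exact criterion in Theorem 1(a) is also new.

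**Credit.** The use of finite Borcherds algebras with one isotropic vertex for each circle is from [ASS]. Lemma 3 adapts the usual descent argument for root lengths [K, §5.2]. Lemma 4 follows the strategy of [GK], which contradicts a norm identity for a minimal relation. We obtain that identity from Drinfeld's cobracket [D].

## 2. Definitions and statement

### 2.1. The algebra

The base field has characteristic zero. We recall the definitions of [ASS, §6] in the form in which they are used there.

A *vertex space* $X$ is a smoothed one-dimensional complex in which every point has a neighbourhood that is a union of oriented lines through that point. Thus $X$ is locally an oriented graph, and the lines say which incoming branches continue into which outgoing ones.

An *elementary interval* is a segment $(a,b]$ of such a line. Write $u\to v$ if the end point of $u$ is the initial point of $v$ and $v$ continues $u$ there along a line. An *interval* is a set that can be written as a finite disjoint union of elementary intervals, connected under $\to$.

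A *circle* is an interval of the form $u_1\to\dots\to u_n\to u_1$. An interval is *contractible* if it contains no circle. We put $\alpha\oplus\beta=\alpha\cup\beta$ when $\alpha,\beta$ are disjoint and their union is an interval. We put $\gamma\ominus\alpha=\beta$ when $\gamma=\alpha\oplus\beta$.

A *subdivision* is a finite set $V$ of elementary intervals, called *cells*, whose closures are the edges of a graph embedded in $X$. We require that this graph have no loops or multiple edges and that no cycle have a chord. A *$V$-interval* is an interval that is a union of cells. Equivalently, it is a set of pairwise disjoint cells that is connected under $\to$.

Any finitely many intervals are $V$-intervals for some $V$: cut them into elementary pieces at all end points and branch points, and bisect each piece.

The *Euler form* and its symmetrization are
$$\langle\alpha,\beta\rangle=\#\{\text{common cells}\}-\#\{\text{arrows from a cell of }\alpha\text{ to a cell of }\beta\},$$
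$$(\alpha|\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle .$$
They do not change when a cell is cut in two. Put $\xi(\alpha,\beta)=(-1)^{\langle\alpha,\beta\rangle}(\alpha|\beta)$.

The Lie algebra $\tilde{\mathfrak g}$ has generators $x^\pm_\alpha,\zeta_\alpha$, indexed by intervals, and relations
$$\zeta_{\alpha\oplus\beta}=\zeta_\alpha+\zeta_\beta\ \text{ (when defined)},\qquad[\zeta_\alpha,\zeta_\beta]=0,\qquad[\zeta_\alpha,x^\pm_\beta]=\pm(\alpha|\beta)x^\pm_\beta,\tag{1}$$
$$[x^+_\alpha,x^-_\beta]=\delta_{\alpha\beta}\zeta_\alpha+\xi(\alpha,\beta)\big(x^+_{\alpha\ominus\beta}-x^-_{\beta\ominus\alpha}\big).\tag{2}$$
A symbol $x^\pm$ with an undefined index is zero.

Let $h_\alpha$ be the characteristic function of $\alpha$. Grade $\tilde{\mathfrak g}$ by $\deg x_\alpha^\pm=\pm h_\alpha$ and $\deg\zeta_\alpha=0$. This is the grading of [ASS], because the functions $h_v$, $v\in V$, are linearly independent.

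Let $\mathfrak z$ be the span of the $\zeta_\alpha$. Let $\mathfrak r$ be the sum of the graded ideals that meet $\mathfrak z$ trivially. The *continuum Kac–Moody algebra* is $\mathfrak g_X=\tilde{\mathfrak g}/\mathfrak r$. The *Serre relations* of a pair of intervals are
$$[x^+_\alpha,x^+_\beta]=(-1)^{\langle\beta,\alpha\rangle}x^+_{\alpha\oplus\beta},\qquad[x^-_\alpha,x^-_\beta]=(-1)^{\langle\alpha,\beta\rangle}x^-_{\alpha\oplus\beta}.\tag{3}$$

### 2.2. The original statement

Write $\alpha\perp\beta$ if $\alpha,\beta$ are disjoint and $\alpha\oplus\beta$ is undefined. The set $\mathcal S_X$ of [ASS, Proposition 6.13] consists of the unordered pairs with $\alpha\perp\beta$, together with those for which $\alpha$ is contractible and both of the following hold.

- **(S1)** No circle equals $\alpha'\oplus\beta'$ for intervals $\alpha'\subseteq\alpha$ and $\beta'\subseteq\beta$ with $\beta'=\beta$ or $(\beta'|\beta)\ne0$.
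- **(S2)** Either $\alpha$ is elementary or $\alpha\cap\beta$ contains no critical (branch) point.

The theorem of [ASS] asserts that the relations (3) for the pairs in $\mathcal S_X$ generate $\mathfrak r$. However, some of these relations can be false.

*Example.* In a Y-shaped space take cells with arrows $w\to u$, $u\to y$ and $u\to z$. The intervals $\alpha=u\cup y$ and $\beta=w\cup u\cup z$ are elementary, so $\{\alpha,\beta\}\in\mathcal S_X$. Then (3) reads $[x^+_\alpha,x^+_\beta]=0$. But $(\alpha|\beta)=-1$, so (1) and (2) give $[x_\alpha^-,[x^+_\alpha,x^+_\beta]]=x^+_\beta$. The relation would therefore kill $x^+_\beta$ and $\zeta_\beta$. Here $\alpha+\beta$ is the highest root of $D_4$.

### 2.3. The theorem

Call a pair $\{\alpha,\beta\}$ **good** if either

- $(\alpha|\beta)\ge0$, or
- $(\alpha|\beta)=-1$ and $\alpha\oplus\beta$ is defined.

Call a good pair **basic** if either

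- $\alpha\perp\beta$, or
- $\alpha$ is elementary and every circle in $\alpha\cup\beta$ is equal to $\beta$ or disjoint from $\alpha$.

If a second branch arrives at a point of a circle $C$, we also need the relations
$$[x^\pm_C,x^\pm_{C'}]=0,\qquad[x^\pm_v,[x^\pm_v,x^\pm_C]]=0.\tag{4}$$
In the first, $C'\ne C$ is a circle that meets $C$ and has $(C|C')=0$. In the second, $v$ is an elementary interval with $(v|C)=-1$ whose closure meets $C$ only at the end point of $v$. **If no branch runs into a circle, there are no relations (4).**

**Theorem 1.** *Let $X$ be any vertex space.*

*(a) The Serre relations (3) hold in $\mathfrak g_X$ if and only if the pair $\{\alpha,\beta\}$ is good.*

*(b) Let $S$ be any set of good pairs that contains the basic pairs. Then $\mathfrak g_X$ is presented by (1), (2), the relations (3) for the pairs in $S$, and the relations (4), if there are any.*

Every basic pair lies in $\mathcal S_X$. Only (S1) needs checking, for a pair of the second kind. A circle $\alpha'\oplus\beta'$ meets $\alpha$, so it must be $\beta$. Then $\beta'\neq\beta$, and $(\beta'|\beta)=0$ because each cell of a circle pairs with it to $2-1-1=0$.

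We may therefore take $S$ to be the set of good pairs in $\mathcal S_X$. By (a), this is the list of [ASS] with only its false relations removed.

## 3. The algebra of a subdivision

Fix a subdivision $V$. Let $I$ consist of the cells and of the circles that are $V$-intervals. For a cell $v$ and a circle $C$ in $I$,
$$(v|v)=2,\quad(v|j)\in\{0,-1\}\ \ (j\in I,\ j\ne v),\qquad(C|C)=0,\quad(C|j)\le0\ \ (j\in I).\tag{5}$$
Indeed, a cell of $C$ is orthogonal to $C$. The closure of any other cell meets $C$ in at most one point, and the closures of two distinct cells meet in at most one point. The claims about two circles follow by summing over cells.

Let $\mathfrak h$ be the span of the $h_v$, $v\in V$, with the form extended bilinearly. Let $\mathfrak a=\mathfrak a_V$ be the Lie algebra generated by $\mathfrak h$ and $e_i,f_i$ ($i\in I$) with relations
$$[h,h']=0,\quad[h,e_i]=(h|h_i)e_i,\quad[h,f_i]=-(h|h_i)f_i,\quad[e_i,f_j]=\delta_{ij}h_i,\tag{6}$$
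$$\begin{aligned}&[e_i,e_j]=[f_i,f_j]=0&&\text{if }(i|j)=0,\\&[e_v,[e_v,e_j]]=[f_v,[f_v,f_j]]=0&&\text{if }v\in V\text{ and }(v|j)=-1.\end{aligned}\tag{7}$$
It has an anti-automorphism $\sigma$ that fixes $\mathfrak h$ and exchanges $e_i$ and $f_i$.

Grade $\mathfrak a$ by $\mathbb Z^I$, giving $e_i$ weight $i$ and $f_i$ weight $-i$. In this grading a circle is independent of its cells. A *root* is a nonzero $\mu\in\mathbb Z^I$ with $\mathfrak a_\mu\ne0$. For $\mu=\sum\mu_i\,i$ put
$$h_\mu=\sum_i\mu_ih_i,\qquad|\mu|=\sum_i\mu_i,\qquad c(\mu)=\sum_{\text{circles }C}\mu_C,\qquad(\mu|\nu)=(h_\mu|h_\nu).$$
We call $|\mu|$ the *height* of $\mu$. We need three standard facts.

**(F1)** *We have $\mathfrak a=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$, where $\mathfrak n_+$ is generated by the $e_i$ and $\mathfrak n_-$ by the $f_i$. In particular $\mathfrak h$ embeds in $\mathfrak a$.*

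For the relations (6) alone this holds with $\mathfrak n_\pm$ free, by [K, Theorem 1.2(a),(b)]. The proof there, by an action on a tensor algebra, does not use linear independence of roots or coroots.

In that algebra the relators (7) in the $e$'s commute with every $f_l$, because for $i\ne j$
$$[f_i,[e_i,e_j]]=-(i|j)e_j,\qquad[f_i,[e_i,[e_i,e_j]]]=-\big((i|i)+2(i|j)\big)[e_i,e_j],\qquad[f_j,[e_i,[e_i,e_j]]]=0.$$
So they generate an ideal contained in $\mathfrak n_+$. The relators in the $f$'s are symmetric.

**(F2)** *The nonzero coordinates of a root all have the same sign. The support of a root is connected in the graph joining $i\neq j$ when $(i|j)\ne0$. If $|\mu|\ge2$, the support has at least two elements.*

The first claim follows from (F1). The others hold because $[\cdots[e_{i_1},e_{i_2}],\dots,e_{i_n}]$ vanishes if some $e_{i_k}$, $k\geq 2$, commutes with all its predecessors.

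**(F3)** *If $v\in V$, $0\ne x\in\mathfrak a_\mu$ and $m=(\mu|v)>0$, then $(\operatorname{ad}f_v)^mx\ne0$.*

By (5)–(7), $\operatorname{ad}e_v$ and $\operatorname{ad}f_v$ are nilpotent on generators, hence locally nilpotent. So $x$ is a vector of weight $m$ in a finite-dimensional $\mathfrak{sl}_2$-module.

**Lemma 2.** *If $\mu$ is a root with $|\mu|\ge2$ and $(\mu|v)\le0$ for all $v\in V$, then $(\mu|\mu)\le-c(\mu)$.*

*Proof.* By (F2), each circle $C$ in the support of $\mu$ has a neighbour in the support. So $(\mu|C)\le-1$ by (5). Now use $(\mu|\mu)=\sum_i\mu_i(\mu|i)$. ∎

**Lemma 3.** *A positive root $\mu$ with $c(\mu)\le2$ satisfies $(\mu|\mu)+2c(\mu)\le2$.*

*Proof.* We induct on the height. In height one we have equality. Let $|\mu|\ge2$.

If $m=(\mu|v)>0$ for some cell $v$, then $\mu-mv$ is a positive root by (F3) and (F2). It has the same norm, the same value of $c$ and smaller height, so induction applies. Otherwise Lemma 2 gives $(\mu|\mu)+2c(\mu)\le c(\mu)\le2$. ∎

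The next lemma is the case of the Gabber–Kac–Borcherds theorem that we need.

**Lemma 4.** *If $x\in\mathfrak n_+$ commutes with every $f_i$, then $x=0$.*

*Proof.* Write $a\wedge b=a\otimes b-b\otimes a$, and let a dot denote the adjoint action on $\Lambda^2\mathfrak a\subseteq\mathfrak a\otimes\mathfrak a$. We first construct a linear map $\Delta:\mathfrak a\to\Lambda^2\mathfrak a$ with
$$\Delta[a,b]=a\cdot\Delta b-b\cdot\Delta a,\qquad\Delta\mathfrak h=0,\qquad\Delta e_i=h_i\wedge e_i,\qquad\Delta f_i=h_i\wedge f_i.$$
These rules define a derivation from the free Lie algebra on the generators to $\Lambda^2\mathfrak a$. It descends to $\mathfrak a$ if it kills the relators.

For the first three relators in (6) this is immediate. For the fourth it follows from
$$e_i\cdot(h_j\wedge f_j)=-(i|j)\,e_i\wedge f_j=f_j\cdot(h_i\wedge e_i).$$
For a Lie polynomial $y$ in the $e$'s of weight $\lambda$, put $Dy=\Delta y-h_\lambda\wedge y$. The derivation rule gives
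$$De_i=0,\qquad D[e_i,y]=e_i\cdot Dy-2(\lambda|i)\,e_i\wedge y.\tag{8}$$
Hence $D[e_i,e_j]=0$ when $(i|j)=0$. When $v\in V$ and $(v|j)=-1$,
$$D[e_v,[e_v,e_j]]=2e_v\wedge[e_v,e_j]-2e_v\wedge[e_v,e_j]=0.$$
For a relator $y$ the term $h_\lambda\wedge y$ is zero in $\Lambda^2\mathfrak a$, so $\Delta$ kills the relators (7) in the $e$'s. For the $f$'s the computation is the same, with $+2$ in place of $-2$ in (8). Thus $\Delta$ exists.

By (8), $D$ maps $\mathfrak n_+$ into $\Lambda^2\mathfrak n_+$. The map $B(a\wedge b)=[a,b]$ commutes with the adjoint action. So (8) and induction on height give, for $y\in\mathfrak n_+$ of weight $\lambda$,
$$BDy=\Big(\sum_i\lambda_i(i|i)-(\lambda|\lambda)\Big)y=\big(2|\lambda|-2c(\lambda)-(\lambda|\lambda)\big)y.\tag{9}$$

Now suppose the lemma is false. Passing to weight components, choose a counterexample $x\in\mathfrak a_\mu$ of least height. Then $|\mu|\ge2$, since $[e_i,f_i]=h_i\ne0$. For every $i$,
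$$0=\Delta[f_i,x]=f_i\cdot Dx+f_i\cdot(h_\mu\wedge x)-x\cdot(h_i\wedge f_i)=f_i\cdot Dx,$$
because $f_i\cdot(h_\mu\wedge x)$ and $x\cdot(h_i\wedge f_i)$ both equal $(\mu|i)f_i\wedge x$.

Suppose $Dx\ne0$. Let $\sum_sa_s\otimes b_s$ be its nonzero component whose first factor has least height $r$, written with the $b_s$ linearly independent. Then $1\le r<|\mu|$. The component of $f_i\cdot Dx$ whose first factor has height $r-1$ is $\sum_s[f_i,a_s]\otimes b_s$. So each $a_s$ commutes with every $f_i$, contrary to the minimality of $|\mu|$.

Hence $Dx=0$, and (9) gives
$$(\mu|\mu)=2|\mu|-2c(\mu)>-c(\mu).$$
But $[f_v,x]=0$, so (F3) gives $(\mu|v)\le0$ for every cell $v$. This contradicts Lemma 2. ∎

## 4. Intervals as rooted trees

Let $\alpha$ be a $V$-interval. Each of its cells receives at most one arrow from $\alpha$, since two cells pointing to the same cell share their end point. So the cells of $\alpha$ form either a tree directed away from a root, or one circle with trees growing out of it.

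Let $\hat\alpha\subseteq I$ be the set of cells of $\alpha$, with the cells of the circle, if there is one, replaced by the circle itself. Then $\hat\alpha$ is always a rooted tree, and distinct $i,j\in\hat\alpha$ are adjacent exactly when $(i|j)\ne0$. We also regard $\hat\alpha$ as a $0/1$ vector in $\mathbb Z^I$. Then
$$h_{\hat\alpha}=h_\alpha,\qquad\langle\alpha,\alpha\rangle=1-c(\hat\alpha)\in\{0,1\}.\tag{10}$$

Suppose $\gamma=\alpha\oplus\beta$. An arrow from $\alpha$ to $\beta$ can exist only if $\beta$ is contractible, and it must end at the root of $\beta$. Up to exchanging $\alpha$ and $\beta$, there are therefore two types of sum.

- **Type I.** There is a single arrow, from $\alpha$ to $\beta$. Then $\langle\alpha,\beta\rangle=-1$, $\langle\beta,\alpha\rangle=0$ and $\langle\beta,\beta\rangle=1$. These are exactly the decompositions $\hat\gamma=\hat\alpha\sqcup\hat\beta$ obtained by deleting an edge of $\hat\gamma$.
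- **Type II.** There is one arrow in each direction. Then $(\alpha|\beta)=-2$ and $(\gamma|\alpha)=(\gamma|\beta)=0$.

List $\hat\alpha$ as $i_1,\dots,i_n$, with parents before children, and define
$$e_\alpha=[\cdots[[e_{i_1},e_{i_2}],e_{i_3}],\dots,e_{i_n}],\qquad f_\alpha=\sigma(e_\alpha).$$
Two such lists differ by exchanges of consecutive entries that are not adjacent in the tree. The corresponding generators commute, so $e_\alpha$ does not depend on the list.

**Proposition 5.** *The elements $x_\alpha^+=e_\alpha$, $x^-_\alpha=f_\alpha$ and $\zeta_\alpha=h_\alpha$ of $\mathfrak a_V$, indexed by the $V$-intervals, satisfy (1), (2), (4), and (3) for all good pairs.*

*Proof.* The relations (1) are clear.

*Relations (3) and (4).* Let $\gamma=\alpha\oplus\beta$ be of type I. List $\hat\alpha$ first and then $\hat\beta$. The element $e_\alpha$ commutes with $e_j$ for every $j\in\hat\beta$ other than the root. Hence
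$$e_\gamma=[e_\alpha,e_\beta],\qquad f_\gamma=[f_\beta,f_\alpha].\tag{11}$$
This is (3) for the good pairs with $(\alpha|\beta)=-1$.

If $(\alpha|\beta)\ge0$, then $\alpha\oplus\beta$ is undefined. By (10), the weight $\mu=\hat\alpha+\hat\beta$ has $c(\mu)\le2$ and
$$(\mu|\mu)+2c(\mu)=4+2(\alpha|\beta)>2.$$
So $[e_\alpha,e_\beta]=0$ by Lemma 3. This covers the remaining good pairs and the first relation in (4).

The second relation in (4) has weight $\mu=2\hat v+C$, for which $(\mu|\mu)+2c(\mu)=6$. It also holds by Lemma 3. Applying $\sigma$ gives the relations for the $f$'s.

*Relation (2).* We prove $[e_\gamma,f_\gamma]=h_\gamma$ by induction on $|\hat\gamma|$, starting from (6). Take any type I decomposition $\gamma=\alpha\oplus\beta$. By (F2), $[e_\alpha,f_\beta]=[e_\beta,f_\alpha]=0$. So (11) and induction give
$$\begin{aligned}[e_\gamma,f_\alpha]&=[h_\alpha,e_\beta]=-e_\beta,\\ [e_\gamma,f_\beta]&=[e_\alpha,h_\beta]=e_\alpha,\\ [e_\gamma,f_\gamma]&=[e_\alpha,f_\alpha]-[f_\beta,e_\beta]=h_\gamma.\end{aligned}\tag{12}$$
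Applying $\sigma$ gives $[e_\alpha,f_\gamma]=-f_\beta$ and $[e_\beta,f_\gamma]=f_\alpha$.

These formulas agree with (2). Indeed, with $q=\langle\alpha,\alpha\rangle\in\{0,1\}$ we have
$$\langle\gamma,\alpha\rangle=q,\quad\langle\alpha,\gamma\rangle=q-1,\quad\langle\gamma,\beta\rangle=0,\quad\langle\beta,\gamma\rangle=1.$$
So $\xi(\gamma,\alpha)=\xi(\beta,\gamma)=-1$ and $\xi(\gamma,\beta)=\xi(\alpha,\gamma)=1$.

In all remaining cases $\alpha\ne\beta$, and neither is a summand of the other in a type I sum. The right side of (2) then vanishes, since a difference can be defined only in type II, where its coefficient is zero. If the left side were nonzero, $\hat\alpha-\hat\beta$ would be a root. By (F2), one tree would then contain the other with connected complement. That is a type I decomposition, which we have excluded. ∎

## 5. Proof of Theorem 1

Let $\mathfrak s\subseteq\tilde{\mathfrak g}$ be the graded ideal generated by (4) and by (3) for the pairs in $S$. Put $\mathfrak l=\tilde{\mathfrak g}/\mathfrak s$. Part (b) says that $\mathfrak s=\mathfrak r$.

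**Step 1: $\mathfrak s\subseteq\mathfrak r$.** We claim that for any subdivision $V$ the $\zeta_v$, $v\in V$, are linearly independent in $\mathfrak l$. A linear relation among them would be derived using finitely many intervals. All of these are $W$-intervals for some subdivision $W$. By Proposition 5 and (F1) for $\mathfrak a_W$, the same linear relation would hold among the functions $h_v$, so it is trivial.

Every element of $\mathfrak z$ is a combination of the $\zeta_v$ for some $V$. Hence $\mathfrak s\cap\mathfrak z=0$, and $\mathfrak s\subseteq\mathfrak r$.

**Step 2: the algebras $\mathfrak a_V$ cover $\mathfrak l$.** We claim that
$$e_i\mapsto x_i^+,\qquad f_i\mapsto x^-_i,\qquad h_v\mapsto\zeta_v$$
defines a homomorphism $\iota_V:\mathfrak a_V\to\mathfrak l$.

The relations (6) follow from (1) and (2). Here we use that $i\ominus j$ is defined only when $j$ is a cell of a circle $i$, and then $(i|j)=0$.

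Now consider (7). Two distinct orthogonal circles either form a basic pair or are covered by (4). If $v$ is a cell and $j\in I$, then $v\cup j$ contains no circle except possibly $j$, by the definition of a subdivision. There are three cases.

- If $(v|j)=0$, the pair $\{v,j\}$ is basic, so $[x^\pm_v,x^\pm_j]=0$.
- If $(v|j)=-1$ and $v\cap j=\emptyset$, the pairs $\{v,j\}$ and $\{v,v\oplus j\}$ are basic. So $[x_v^\pm,[x_v^\pm,x_j^\pm]]$ is a multiple of $[x_v^\pm,x^\pm_{v\oplus j}]=0$.
- If $(v|j)=-1$ and $v\cap j\ne\emptyset$, then $j$ is a circle on which $v$ ends, and (4) applies.

This proves the claim.

If $v$ is a non-root leaf of a tree $\hat\gamma$, the pair $\{v,\gamma\ominus v\}$ is basic. By (3) and induction, the image of $\iota_V$ contains $x^\pm_\gamma$ for every $V$-interval $\gamma$. So every element of $\mathfrak l$ lies in the image of some $\iota_V$.

**Step 3: $\mathfrak r\subseteq\mathfrak s$.** We first show that the degree-zero part of $\tilde{\mathfrak g}$ is $\mathfrak z$. Let $L_\pm$ be the span of the $x^\pm_\alpha$, and let $N_\pm$ be the subalgebra it generates. By (1), (2) and induction on the length of a bracket,
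$$[L_\mp,N_\pm]\subseteq L_\mp+\mathfrak z+N_\pm.$$
So $N_-+\mathfrak z+N_+$ is an ideal containing the generators, and hence equals $\tilde{\mathfrak g}$. All degrees occurring in $N_\pm$ are nonzero, as required.

Let $J$ be a graded ideal of $\tilde{\mathfrak g}$ with $J\cap\mathfrak z=0$. Its image $\bar J\subseteq\mathfrak l$ is then graded and has no degree-zero part. Put $K=\iota_V^{-1}(\bar J)$. By Step 1, $K\cap\mathfrak h=0$.

Give $e_i$ and $f_i$ the integer degrees $\pm$(number of cells of $i$). The ideal $K$ is graded for these degrees, because $\iota_V$ sends weight $\mu$ to degree $h_\mu$.

We have $[f_i,\mathfrak n_+]\subseteq\mathfrak h+\mathfrak n_+$. So a nonzero homogeneous element of $K$ of least positive degree would commute with every $f_i$. By Lemma 4 there is no such element. Applying $\sigma$ rules out negative degrees too. Thus $K=0$ for every $V$, and $\bar J=0$ by Step 2. This proves (b).

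**Step 4: part (a).** Taking $S$ to be the set of all good pairs shows that their Serre relations hold in $\mathfrak g_X$.

Suppose $\{\alpha,\beta\}$ is not good, so that $(\alpha|\beta)<0$. Apply $\operatorname{ad}x^-_\alpha$ to the first relation in (3). The right side gives zero, since $\alpha\oplus\beta$ is undefined or of type II. The left side gives
$$-(\alpha|\beta)\,x^+_\beta+[x^+_\alpha,[x^-_\alpha,x^+_\beta]].$$

If neither $\alpha\ominus\beta$ nor $\beta\ominus\alpha$ is defined, the second term is zero. Otherwise the relation just says $[x^+_\alpha,x^+_\beta]=0$, so by symmetry we may assume $\beta=\alpha\oplus\gamma$. Then $(\alpha|\beta)<0$ forces $\alpha$ to contain a circle. The sum is therefore of type I, with the arrow from $\alpha$ to $\gamma$. As in (12) and (11), the second term is $[x^+_\alpha,x^+_\gamma]=x^+_\beta$.

In both cases we obtain a positive integer multiple of $x^+_\beta$. It is nonzero because $[x^+_\beta,x^-_\beta]=\zeta_\beta\ne0$. So (3) fails. ∎

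*Remark.* Taking $J=0$ in Step 3 shows that each $\iota_V$ is injective. Thus $\mathfrak g_X$ is the directed union of the Borcherds algebras $\mathfrak a_V$. This recovers the colimit description [ASS, Theorem 6.23], with the Cartan element of a circle identified with the sum of those of its cells.

## 6. The corrections are forced

This section is not needed for Theorem 1. Part (a) shows that pairs that are not good must be removed. We now show that the relations (4) must be added whenever they occur.

**Proposition 6.** *No relation (4) follows from (1), (2) and the relations (3) for the good pairs in $\mathcal S_X$.*

*Proof.* Such a derivation would involve only $V$-intervals for some $V$. For the first relation in (4) put $\nu=C+C'$. For the second put $\nu=2u+C$, where $u$ is the last cell of $v$.

Define $\mathfrak a'$ like $\mathfrak a_V$, but omit the relations (7) of weight $\pm\nu$. By the proof of (F1), the kernel of $\mathfrak a'\to\mathfrak a_V$ lies in weights $\pm\mu$ with $\mu\ge\nu$ coordinatewise. The omitted relators are nonzero in $\mathfrak a'$, by freeness and because no remaining relator in the $e$'s has weight $\le\nu$.

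The two members of the support of $\nu$ intersect, so no tree $\hat\alpha$ contains both. In particular $\hat\alpha+\hat\beta\ge2u+C$ is impossible. If $\hat\alpha+\hat\beta\ge C+C'$, then $\alpha$ and $\beta$ intersect and neither is contractible, so the pair is not in $\mathcal S_X$.

Hence all the assumed relations lie in weights where $\mathfrak a'$ and $\mathfrak a_V$ agree, and they hold in $\mathfrak a'$. But the chosen relation (4) fails there. Either it is an omitted relation, or $v=w\oplus u$ and
$$(\operatorname{ad}f_w)^2[e_v,[e_v,e_C]]=2[e_u,[e_u,e_C]]\ne0.\qquad∎$$

Consequently, if the statement in [ASS] is true for $X$, then every pair in $\mathcal S_X$ is good and there are no relations (4). Theorem 1(b) with $S=\mathcal S_X$ is then that statement word for word.

This is the case for $X=\mathbb R$ and $X=S^1$. There are no relations (4), and the full circle is orthogonal to every interval. For arcs $\alpha=(a,b]$ and $\beta=(c,d]$ we have
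$$(\alpha|\beta)=\delta_{ac}+\delta_{bd}-\delta_{bc}-\delta_{ad}.$$
So a pair that is not good has $\alpha\cup\beta=S^1$, and $b=c$ or $a=d$. Then $\beta'=S^1\setminus\alpha$ lies in $\beta$ and satisfies $(\beta'|\beta)>0$, which violates (S1).

## References

Numbering in [ASS] refers to the arXiv version.

- **[ASS]** A. Appel, F. Sala and O. Schiffmann, *Continuum Kac–Moody algebras*, Moscow Math. J. 22 (2022), 177–224. arXiv:1812.08528.
- **[AS]** A. Appel and F. Sala, *Quantization of continuum Kac–Moody algebras*, arXiv:1903.01413.
- **[B]** R. Borcherds, *Generalized Kac–Moody algebras*, J. Algebra 115 (1988), 501–512.
- **[D]** V. G. Drinfeld, *Quantum groups*, Proceedings of the ICM (Berkeley, 1986), Amer. Math. Soc., 1987, 798–820.
- **[GK]** O. Gabber and V. G. Kac, *On defining relations of certain infinite-dimensional Lie algebras*, Bull. Amer. Math. Soc. 5 (1981), 185–189.
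- **[K]** V. G. Kac, *Infinite-dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.
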